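\documentclass[a4paper, reqno]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{wide, labelindent=0pt, label=(\arabic*), topsep=2pt, itemsep=2pt}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\std}{\mathrm{std}}

\begin{document}

\title{On the Product of $\delta$-Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We give a short proof of Mihatsch's theorem on the $\wedge$-product of $\delta$-forms. To multiply two $\delta$-forms, we smooth them, multiply the resulting forms and pass to the limit. The limit exists because a $\delta$-form of bidegree $(0,0)$ is a continuous function. Associativity, the Leibniz rule and the projection formula are then inherited from smooth forms, and evaluating the limit gives the fan displacement rule.
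\end{abstract}

\section{Introduction}

Building on work of Gubler--K\"unnemann \cite{GK}, Mihatsch \cite{Mih} introduced a class of currents on $\R^n$ that contains both Lagerberg's smooth forms \cite{Lag} and the tropical cycles. Its members, the \emph{$\delta$-forms}, are the polyhedral currents with polyhedral derivatives. They need not be closed or positive, and their polyhedra need not be rational. The main result of \cite{Mih} is that $\delta$-forms carry a natural associative product, which unifies the $\wedge$-product of forms and the tropical intersection product. We recall the full statement as Thm.~\ref{thm:main} below.

Mihatsch's proof follows the method of Allermann--Rau \cite{AR}. It represents divisors by piecewise linear functions, defines their action on $\delta$-forms and computes this action from formulas for a boundary operator. It then shows that any two divisors commute, and cuts down to the diagonal one divisor at a time. The fan displacement rule requires a further limiting argument. Later work such as \cite{Cai, BGK} takes the product from \cite{Mih}, and we know of no other construction in this generality.

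The present paper replaces these steps by one convergence statement. Write $S^\rho$ for the convolution of a current $S$ with a mollifier $\rho$.

\begin{thm}\label{thm:intro}
Let $S_1,\ldots,S_k$ be $\delta$-forms on $\R^n$. The smooth forms
$$S_1^{\rho_1}\wedge\cdots\wedge S_k^{\rho_k}$$
converge weakly to a $\delta$-form when the supports of $\rho_1,\ldots,\rho_k$ shrink to the origin, independently of each other. For $k=2$, the limit is Mihatsch's product.
\end{thm}

The reason for the convergence is as follows. Let $f\colon\R^n\to\R^m$ be affine, let $S$ be a $\delta$-form on $\R^m$ and let $\eta$ be a test form on $\R^n$ of complementary bidegree. Then
$$\int f^*(S^\rho)\wedge\eta=\int\rho(v)h(v)\,dv,$$
where $h$ is the push-forward of $S\times\eta$ under $(y,x)\mapsto f(x)-y$. This $h$ is a $\delta$-form of bidegree $(0,0)$. It is therefore a continuous function, and the integral tends to $h(0)$. Thm.~\ref{thm:intro} is the case of a diagonal embedding. Associativity follows at once, since $(S\wedge T)\wedge U$ and $S\wedge(T\wedge U)$ are two iterated versions of the same joint limit.

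The ingredients have precursors. Products of distributions were defined by regularization by Hirata--Ogata \cite{HO} and Mikusi\'nski \cite{Mik}. Shiraishi--Itano \cite{SI} related their existence to the continuity of a convolution at the origin. The function $h$ is also the usual device in Federer's slicing theory \cite[\S4.3]{Fed}. On the tropical side, the closest work is that of Jensen--Yu \cite{JY} on rational cycles with constant weights. They define intersection multiplicities by a Minkowski difference and use that a balanced complex of full dimension has constant weight, cf.\ \cite[Cor.~2.3, Def.~2.4]{JY}. The continuity of $h$ is the analogue for $\delta$-forms. Their proof of associativity goes through iterated hyperplane sections and the diagonal. Analytic treatments of stable intersection with constant weights are due to Lagerberg \cite{Lag} for hypersurfaces, and to Babaee--Dinh \cite{BD} by means of superpotentials on toric varieties, also cf.\ \cite{BDG}.

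None of these results is used below. We take for granted only elementary distribution theory, the divergence theorem and the existence of common polyhedral subdivisions. In particular, we reprove the facts about $\delta$-forms that are needed to state Thm.~\ref{thm:main}. Our proofs of the balancing criterion and of uniqueness are shortened versions of Mihatsch's. What is new is the construction of the product and the derivation of its properties.

\subsubsection*{Layout}

\S\ref{s:forms} fixes notation, and \S\ref{s:delta} proves the balancing criterion. \S\ref{ss:main} states the main theorem and settles uniqueness. The core of the paper is \S\ref{ss:existence}, which constructs the product. \S\ref{ss:fan} deduces the fan displacement rule and the comparison with earlier products.

\section{Forms and Currents}\label{s:forms}

\subsection{Smooth forms and regularization}

Our conventions agree with those of \cite{Mih}. The algebra $A(\R^n)$ of \emph{smooth forms} is the exterior algebra over $C^\infty(\R^n)$ on generators $d'x_i$ of bidegree $(1,0)$ and $d''x_i$ of bidegree $(0,1)$. It has the differentials $d'=\sum d'x_i\wedge\partial/\partial x_i$ and $d''=\sum d''x_i\wedge\partial/\partial x_i$, and $d$ will stand for either one. Forms pull back along affine maps $f$, whose linear part we denote by $\vec f$. Put
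$$\omega_n=d'x_1\wedge d''x_1\wedge\cdots\wedge d'x_n\wedge d''x_n,\qquad \int\varphi\,\omega_n=\int_{\R^n}\varphi(x)\,dx.$$
Forms of other bidegrees have integral zero.

A \emph{current} $T$ is a form with distribution coefficients. It acts on test forms $\eta\in A_c(\R^n)$ by $T(\eta)=\int T\wedge\eta$, and all limits of currents are weak limits. The coordinate formulas for smooth forms also define $dT$, the product of $T$ with a smooth form, the pull-back $f^*T$ along a \emph{surjective} affine map, and the exterior product $S\times T$ on $\R^m\times\R^n$. If $f$ is any affine map that is proper on $\Supp T$, one puts $(f_*T)(\eta)=T(f^*\eta)$. These operations are continuous in $T$, where for $f_*$ the supports must stay in a fixed closed set on which $f$ is proper. Both $f^*$ and $f_*$ commute with $d$, and $\times$ obeys the Leibniz rule. For smooth $\gamma$,
\begin{equation}\label{eq:smooth_projection}
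f^*(T\wedge\gamma)=f^*T\wedge f^*\gamma,\qquad f_*(T\wedge f^*\gamma)=f_*T\wedge\gamma.
\end{equation}

A \emph{mollifier} is a smooth function $\rho\geq0$ with compact support and integral $1$. Convolving the coefficients of $T$ with $\rho$ gives a smooth form $T^\rho$. We write $\lim_\rho$ for the limit over \emph{all} mollifiers as $\max\{|v| : v\in\Supp\rho\}\to0$. Then
\begin{equation}\label{eq:mollifier}
\lim_\rho T^\rho=T,\quad d(T^\rho)=(dT)^\rho,\quad S^{\rho}\times T^{\rho'}=(S\times T)^{\rho\otimes\rho'},\quad (f^*T)^\rho=f^*(T^{\bar\rho}).
\end{equation}
In the last identity, $f$ is surjective and the mollifier $\bar\rho$ is the density of the image of $\rho(v)\,dv$ under $\vec f$.

\subsection{Polyhedral currents}

A \emph{weight} on a real vector space $N$ is a non-zero element of $\det N$, taken up to sign. The standard basis gives $\R^n$ a weight $\mu_\std$. In an exact sequence $0\to N_1\to N_2\to N_3\to0$, weights on two of the spaces determine one on the third by the rule $\mu_2=\mu_1\wedge\mu_3$.

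Let $\sigma\subseteq\R^n$ be a polyhedron, rational or not. We write $\sigma^\circ$ for its relative interior and $N_\sigma$ for the linear space parallel to its affine hull. The space $A(\sigma)$ consists of the restrictions to $\sigma$ of smooth forms on this affine hull. Let $\mu=c\,e_1\wedge\cdots\wedge e_k$, $c>0$, be a weight on $N_\sigma$, and let $t_1,\ldots,t_k$ be affine coordinates dual to the $e_i$. The current $[\sigma,\mu]$ sends $\eta$ to
$$\int_{[\sigma,\mu]}\eta=c\int_\sigma\varphi\,dt,$$
where $\varphi\,d't_1\wedge d''t_1\wedge\cdots\wedge d't_k\wedge d''t_k$ is the top component of $\eta|_\sigma$. It is convenient to put $[\sigma,\mu]=0$ if $\sigma$ is empty or if $\mu$ is a weight on a space strictly larger than $N_\sigma$.

A current is \emph{polyhedral} if it has the form
\begin{equation}\label{eq:polyhedral}
T=\sum_{\sigma\in\mcT}\alpha_\sigma\wedge[\sigma,\mu_\sigma],\qquad\alpha_\sigma\in A(\sigma),
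\end{equation}
for a locally finite family $\mcT$ of polyhedra. We often drop $\mu_\sigma$ from the notation. After subdivision, $\mcT$ may be taken to be a polyhedral complex covering $\R^n$, and the same complex may be used for finitely many currents. If all non-zero terms have $\alpha_\sigma$ of bidegree $(p,q)$ and $\sigma$ of codimension $r$, then $T$ has \emph{tridegree} $(p,q,r)$. Its bidegree as a current is then $(p+r,q+r)$. The \emph{polyhedral derivatives} $d'_P,d''_P$ and the \emph{boundary operators} $\partial',\partial''$ are
$$d_PT=\sum_\sigma d\alpha_\sigma\wedge[\sigma],\qquad \partial=d_P-d.$$
Together with $d'$ and $d''$, we call them \emph{the six operators}. The identity
\begin{equation}\label{eq:exterior}
(\alpha\wedge[\sigma,\mu])\times(\beta\wedge[\kappa,\nu])=(\alpha\times\beta)\wedge[\sigma\times\kappa,\mu\wedge\nu]
\end{equation}
shows that $\times$ preserves polyhedral currents, adds tridegrees and obeys the Leibniz rule for $d_P$, hence for all six operators.

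\subsection{Fiber integration}

Let $g\colon\R^n\to\R^m$ be affine, let $[\sigma,\mu]$ be a weighted polyhedron in $\R^n$ and put $K=N_\sigma\cap\ker\vec g$. If $\vec g(N_\sigma)\neq\R^m$, then $g^*\omega_m$ restricts to zero on $\sigma$. Otherwise $\mu$ and $\mu_\std$ determine a weight $\nu$ on $K$, and Fubini's theorem gives
\begin{equation}\label{eq:fubini}
\int_{[\sigma,\mu]}\gamma\wedge g^*(\rho\,\omega_m)=\int_{\R^m}\rho(v)\Big(\int_{[\sigma\cap g^{-1}(v),\,\nu]}\gamma\Big)\,dv
\end{equation}
for $\gamma\in A_c(\sigma)$ and $\rho\in C^\infty(\R^m)$.

\begin{lem}\label{lem:fiber}
\begin{enumerate}
\item Let $\varphi$ be a continuous function on $\sigma$ with compact support. Its integral over $\sigma\cap g^{-1}(v)$, for a fixed Lebesgue measure on $K$, is a continuous function of $v\in g(\sigma)$.
\item If $T$ is polyhedral and $g$ is proper on $\Supp T$, then $g_*T$ is polyhedral.
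\end{enumerate}
\end{lem}

\begin{proof}
In (2), a partition of unity reduces us to $T=\alpha\wedge[\sigma]$ with $\alpha\in A_c(\sigma)$. On the affine hull of $\sigma$, the map $g$ is a composition of projections with one-dimensional fibers, followed by an injection. Both claims are clear for injections. So assume that $\sigma$ has full dimension and that $g(y,t)=y$ with $t\in\R$.

The fiber of $\sigma$ over $y\in g(\sigma)$ is an interval. Its ends are a maximum and a minimum of finitely many affine functions of $y$, or are infinite. Truncating them at $\pm R$ for large $R$ gives continuous piecewise affine functions $a\leq b$, and the fiber integral is
$$\int_{a(y)}^{b(y)}\varphi(y,t)\,dt.$$
This is continuous in $y$, which proves (1). For smooth $\varphi$, it is smooth on each polyhedron on which $a$ and $b$ are affine. This proves (2), because the coefficients of $g_*T$ are such integrals, one for each monomial of $\alpha$ that contains $d't\wedge d''t$.
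\end{proof}

\subsection{Stokes' Theorem}

Write $\tau\prec\sigma$ if $\tau$ is a facet of $\sigma$. Given weights on both, choose a \emph{normal vector} $n_{\sigma,\tau}\in N_\sigma$, that is, a vector pointing from $\tau$ into $\sigma$ with $\mu_\sigma=\mu_\tau\wedge n_{\sigma,\tau}$. For a vector $v$, let $\iota''_v$ be the $C^\infty$-linear antiderivation with $\iota''_v\,d''x_i=v_i$ and $\iota''_v\,d'x_i=0$. Define $\iota'_v$ symmetrically. For $\gamma\in A_c(\sigma)$, the divergence theorem on $\sigma$ reads
\begin{equation}\label{eq:stokes}
\int_{[\sigma]}d'\gamma=-\sum_{\tau\prec\sigma}\int_{[\tau]}\iota''_{n_{\sigma,\tau}}\gamma,\qquad
\int_{[\sigma]}d''\gamma=\sum_{\tau\prec\sigma}\int_{[\tau]}\iota'_{n_{\sigma,\tau}}\gamma,
\end{equation}
cf.\ \cite[Lemme 1.5.7]{CLD}.

\section{\texorpdfstring{$\delta$}{delta}-Forms}\label{s:delta}

\begin{defn}
A current $T$ is a \emph{$\delta$-form} if $T$, $d'T$ and $d''T$ are all polyhedral. We write $B=B(\R^n)$ for the space of $\delta$-forms and $B^{p,q,r}$ for the subspace of tridegree $(p,q,r)$.
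\end{defn}

\begin{prop}[{\cite[Thm.~3.3]{Mih}}]\label{prop:balancing}
Let $T$ be given by \eqref{eq:polyhedral} for a polyhedral complex $\mcT$. Then $d'T$ is polyhedral if and only if $T$ is \emph{balanced}, meaning
\begin{equation}\label{eq:balanced}
\sum_{\sigma\succ\tau}\alpha_\sigma|_\tau\otimes n_{\sigma,\tau}\ \in\ A(\tau)\otimes N_\tau\qquad\text{for all }\tau\in\mcT.
\end{equation}
The same holds for $d''T$.
\end{prop}

\begin{proof}
The two cases are symmetric, so we treat $d'$. We may assume that $T$ has pure bidegree. Put $s=(-1)^{\deg T}$. Applying \eqref{eq:stokes} to $\alpha_\sigma\wedge\eta$ shows that $R:=d'T-d'_PT$ is the sum of the currents
$$R_\tau(\eta)=\int_{[\tau]}\sum_{\sigma\succ\tau}(\iota''_{n_{\sigma,\tau}}\alpha_\sigma)\wedge\eta\ +\ s\int_{[\tau]}\sum_{\sigma\succ\tau}\alpha_\sigma\wedge\iota''_{n_{\sigma,\tau}}\eta,\qquad\tau\in\mcT.$$
The first term is always polyhedral. Suppose that the tensor in \eqref{eq:balanced} equals $\sum_i\beta_i\otimes v_i$ with $v_i\in N_\tau$. On $\tau$, the contraction $\iota''_{v_i}(\beta_i\wedge\eta|_\tau)$ has no component of top bidegree. So the second term is
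$$s\sum_i\int_{[\tau]}\beta_i\wedge\iota''_{v_i}\eta=-\sum_i\int_{[\tau]}(\iota''_{v_i}\beta_i)\wedge\eta,$$
which is polyhedral too.

Conversely, suppose that $R$ is polyhedral, and present it on a complex in which each $\tau\in\mcT$ is a union of cells. The coefficients of $R$ are measures, and $R_\tau$ is the restriction of $R$ to the Borel set $\tau^\circ$. Hence $R_\tau$ is the sum of those terms $\gamma_\kappa\wedge[\kappa]$ of $R$ for which $\kappa^\circ\subseteq\tau^\circ$. It follows that $R_\tau(\eta)=0$ whenever $\eta|_\tau=0$. Taking $\eta=d''z\wedge\eta_0$, where $z$ is a linear function vanishing on $N_\tau$, we find
$$\int_{[\tau]}\sum_{\sigma\succ\tau}z(n_{\sigma,\tau})\,\alpha_\sigma\wedge\eta_0=0.$$
As $\eta_0$ and $z$ are arbitrary, this is \eqref{eq:balanced}.
\end{proof}

A \emph{piecewise smooth form} $\alpha$ is a family of forms $\alpha_\sigma\in A(\sigma)$ on the cells of a complex covering $\R^n$, such that $\alpha_\sigma|_\tau=\alpha_\tau$ for $\tau\subseteq\sigma$. We identify it with the current $\sum_{\dim\sigma=n}\alpha_\sigma\wedge[\sigma,\mu_\std]$. If $T=\sum_\tau\beta_\tau\wedge[\tau]$ is presented on the same complex, put
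\begin{equation}\label{eq:pws}
\alpha T=\sum_\tau\alpha_\tau\wedge\beta_\tau\wedge[\tau].
\end{equation}

\begin{cor}\label{cor:basic}
\begin{enumerate}
\item We have $B=\bigoplus B^{p,q,r}$. This space is stable under the six operators and under multiplication by piecewise smooth forms.
\item Exterior products and proper push-forwards of $\delta$-forms are $\delta$-forms.
\item The space $B^{p,q,0}$ consists of the piecewise smooth $(p,q)$-forms. In particular, a $\delta$-form of bidegree $(0,0)$ is a continuous function.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Condition \eqref{eq:balanced} can be checked on each tridegree separately, and it is preserved by $d_P$ and by \eqref{eq:pws}. If $T\in B$, then $dT$ and $ddT=0$ are polyhedral, so $dT\in B$ by Prop.~\ref{prop:balancing}.

(2) Both operations preserve polyhedral currents, by \eqref{eq:exterior} and Lem.~\ref{lem:fiber}. Now use the Leibniz rule for $\times$ and the identity $dg_*=g_*d$.

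(3) In tridegree $(p,q,0)$, condition \eqref{eq:balanced} says that the forms on two adjacent $n$-cells agree on their common facet. Any two $n$-cells containing a given cell $\tau$ are joined by a chain of adjacent $n$-cells containing $\tau$. So their forms agree on $\tau$ as well.
\end{proof}

\section{Intersection Theory}\label{s:intersection}

\subsection{Main result}\label{ss:main}

Let $j\colon\R^n\to\R^n\times\R^n$ be the diagonal embedding, let $p_1$ be the first projection and put $\Delta=j_*[\R^n,\mu_\std]$.

\begin{thm}[{\cite[Thm.~4.1]{Mih}}]\label{thm:main}
The spaces $B(\R^n)$ carry exactly one system of associative bilinear products $\wedge$ for which $d'$ and $d''$ obey the Leibniz rule, $\alpha\wedge T=\alpha T$ for piecewise smooth $\alpha$, and
\begin{equation}\label{eq:diagonal}
S\wedge T=p_{1,*}\big(\Delta\wedge(S\times T)\big).
\end{equation}
Moreover, the following statements hold.
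\begin{enumerate}
\item The product is graded-commutative, and $B^{p,q,r}\wedge B^{s,t,u}\subseteq B^{p+s,q+t,r+u}$. All six operators obey the Leibniz rule.
\item If $f\colon\R^n\to\R^m$ is affine and surjective, then $f^*(T\wedge S)=f^*T\wedge f^*S$ for $S,T\in B(\R^m)$.
\item For such $f$, let $S\in B(\R^m)$ and $T\in B(\R^n)$, with $f$ proper on $\Supp T$. Then
$$f_*(T\wedge f^*S)=f_*T\wedge S.$$
\item On $\bigoplus_rB^{0,0,r}$, the product extends the intersection products of Allermann--Rau \cite{AR}, Esterov \cite{Est} and Gubler--K\"unnemann \cite{GK}.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of uniqueness]
Put $u_i=x_i-y_i$ on $\R^n\times\R^n$. Let $L_i$ be the subspace $\{u_1=\cdots=u_i=0\}$, viewed as the $\delta$-form $\prod_{l\leq i}\delta(u_l)\,d'u_l\wedge d''u_l$. Thus $L_0=1$ and $L_n=\Delta$. The form $\theta_i=1_{\{u_i\geq0\}}\,d''u_i$ is piecewise smooth. Since the Heaviside function has derivative $\delta$, we have $L_i=d'(\theta_iL_{i-1})$. For any product as in the theorem and any $\delta$-form $U$, the Leibniz rule and associativity therefore give
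$$L_i\wedge U=d'\big(\theta_i\,(L_{i-1}\wedge U)\big)+\theta_i\,(L_{i-1}\wedge d'U).$$
Starting from $L_0\wedge U=U$, this determines $\Delta\wedge U$ for all $U$. By \eqref{eq:diagonal}, it determines the product.
\end{proof}

\subsection{Existence of the \texorpdfstring{$\wedge$}{wedge}-product}\label{ss:existence}

Let $f\colon\R^n\to\R^m$ be any affine map, and put
$$\pi\colon\R^m\times\R^n\longrightarrow\R^m,\qquad\pi(y,x)=f(x)-y.$$
Call a weighted polyhedron $[\sigma,\mu_\sigma]$ in $\R^m$ \emph{transversal} if $N_\sigma+\vec f(\R^n)=\R^m$. In this case, the exact sequence
\begin{equation}\label{eq:weight}
0\longrightarrow\vec f^{\,-1}(N_\sigma)\xrightarrow{\ (\vec f,\,\mathrm{id})\ }N_\sigma\oplus\R^n\xrightarrow{\ \vec\pi\ }\R^m\longrightarrow0
\end{equation}
defines a weight $f^*\mu_\sigma$ on its first term. Let $C_\sigma$ be the cone of all $w\in\R^m$ such that $f(\R^n)$ meets $\sigma+\varepsilon w$ for all small $\varepsilon>0$.

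\begin{prop}\label{prop:key}
Let $S=\sum_\sigma\alpha_\sigma\wedge[\sigma,\mu_\sigma]$ be a $\delta$-form on $\R^m$. Then the limit
$$f^*S:=\lim_\rho f^*(S^\rho)$$
exists and is a $\delta$-form. For every mollifier $\chi$ on $\R^m$, it is given by
\begin{equation}\label{eq:explicit}
f^*S=\sum_{\sigma\ \mathrm{transversal}}\Big(\int_{C_\sigma}\chi\Big)\ f^*\alpha_\sigma\wedge[f^{-1}(\sigma),f^*\mu_\sigma].
\end{equation}
The map $f^*$ preserves tridegrees and commutes with the six operators.
\end{prop}

For surjective $f$, this is the usual pull-back of currents by continuity.

\begin{proof}
(1) \emph{Convergence.} We may assume that $S$ has pure bidegree $(a,b)$. Fix a test form $\eta$ on $\R^n$ of bidegree $(n-a,n-b)$. Only the part of $S$ near $f(\Supp\eta)$ matters, so we may multiply $S$ by a cut-off function and assume that its support is compact. By Cor.~\ref{cor:basic},
$$h=\pi_*(S\times\eta)$$
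is a $\delta$-form on $\R^m$. Its bidegree is $(0,0)$, so it is a continuous function. We claim that
\begin{equation}\label{eq:key}
\int_{\R^m}\rho(v)h(v)\,dv=\int(S\times\eta)\wedge\pi^*(\rho\,\omega_m)=\int f^*(S^\rho)\wedge\eta.
\end{equation}
The first equality is the definition of $h$. For the second, note that $\pi^*\omega_m$ is the product of all $d'(f_i-y_i)\wedge d''(f_i-y_i)$. In its presence, we may replace $d'y_i,d''y_i$ by $d'f_i,d''f_i$ in $S$. After that, $S\times\eta$ has top degree in $x$, so we may replace $\pi^*\omega_m$ by $\omega_m(y)$. Integration over $y$ now turns each coefficient $s$ of $S$ into $\int s(y)\rho(f(x)-y)\,dy=(s*\rho)(f(x))$. This proves \eqref{eq:key}. Since $h$ is continuous, the three expressions converge to $h(0)$.

(2) \emph{The value of the limit.} Apply \eqref{eq:fubini} to $\pi$ and the polyhedra $\sigma\times\R^n$. It shows that $h$ is almost everywhere the sum, over the finitely many transversal $\sigma$ with $\alpha_\sigma\neq0$, of the functions
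$$h_\sigma(v)=\int_{[f^{-1}(\sigma+v),\,f^*\mu_\sigma]}(f-v)^*\alpha_\sigma\wedge\eta.$$
By Lem.~\ref{lem:fiber}, $h_\sigma$ is continuous on the polyhedron $f(\R^n)-\sigma$, and it vanishes elsewhere. So, as $\varepsilon\searrow0$, the value $h_\sigma(\varepsilon w)$ tends to $h_\sigma(0)$ for $w\in C_\sigma$ and to $0$ for $w\notin C_\sigma$. By dominated convergence,
$$h(0)=\lim_{\varepsilon\searrow0}\int\chi(w)h(\varepsilon w)\,dw=\sum_\sigma\Big(\int_{C_\sigma}\chi\Big)h_\sigma(0).$$
This is \eqref{eq:explicit} evaluated on $\eta$.

(3) \emph{The remaining claims.} The sum \eqref{eq:explicit} is locally finite, so $f^*S$ is polyhedral. In each non-zero term, $f^{-1}(\sigma)$ has the same codimension as $\sigma$, and the scalar factor does not depend on $\alpha_\sigma$. Hence $f^*$ preserves tridegrees and commutes with $d_P$. Passing to the limit in $df^*(S^\rho)=f^*((dS)^\rho)$ gives $df^*S=f^*dS$. The right hand side is polyhedral because $dS$ is a $\delta$-form. So $f^*S$ is a $\delta$-form.
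\end{proof}

Apply Prop.~\ref{prop:key} to the diagonal embedding $j_k\colon\R^n\to(\R^n)^k$ and the mollifiers $\rho_1\otimes\cdots\otimes\rho_k$. For $\delta$-forms $S_1,\ldots,S_k$ on $\R^n$, we obtain
\begin{equation}\label{eq:joint}
\lim_{\rho_1,\ldots,\rho_k}S_1^{\rho_1}\wedge\cdots\wedge S_k^{\rho_k}=j_k^*(S_1\times\cdots\times S_k),
\end{equation}
which is the convergence asserted in Thm.~\ref{thm:intro}.

\begin{defn}\label{def:product}
The product of $S,T\in B(\R^n)$ is the $\delta$-form
$$S\wedge T:=j^*(S\times T)=\lim_{\rho,\rho'}S^\rho\wedge T^{\rho'}.$$
\end{defn}

A joint limit can be computed as an iterated limit whenever the inner limits exist. Multiplication by a fixed smooth form is continuous, so
\begin{equation}\label{eq:one_sided}
S\wedge T=\lim_\rho S^\rho\wedge T=\lim_\rho S\wedge T^\rho.
\end{equation}
Under the limit signs stand ordinary products of a smooth form and a current.

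\begin{proof}[Proof of Thm.~\ref{thm:main}, existence and (1)--(3)]
(a) \emph{Statement (1).} The exterior product adds tridegrees and obeys the six Leibniz rules. By Prop.~\ref{prop:key}, so does $j^*(S\times T)$. Graded commutativity holds for $S^\rho\wedge T^{\rho'}$ and hence in the limit.

(b) \emph{Associativity.} By \eqref{eq:one_sided} and Def.~\ref{def:product},
\begin{align*}
(S\wedge T)\wedge U&=\lim_{\rho_3}\ \lim_{\rho_1,\rho_2}\ S^{\rho_1}\wedge T^{\rho_2}\wedge U^{\rho_3},\\
S\wedge(T\wedge U)&=\lim_{\rho_1}\ \lim_{\rho_2,\rho_3}\ S^{\rho_1}\wedge T^{\rho_2}\wedge U^{\rho_3}.
\end{align*}
Both are equal to the joint limit \eqref{eq:joint}.

(c) \emph{Statements (2) and (3).} In \eqref{eq:smooth_projection}, take $\gamma=S^{\bar\rho}$, so that $f^*\gamma=(f^*S)^\rho$ by \eqref{eq:mollifier}. Pass to the limit using \eqref{eq:one_sided}. In the case of $f_*$, all supports stay inside $\Supp T$.

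(d) \emph{The diagonal formula.} For smooth $\gamma$, we have $\Delta\wedge\gamma=j_*j^*\gamma$ by \eqref{eq:smooth_projection}. Taking $\gamma=(S\times T)^\rho$ and passing to the limit gives
\begin{equation}\label{eq:diagonal_strong}
\Delta\wedge(S\times T)=j_*(S\wedge T).
\end{equation}
This implies \eqref{eq:diagonal} because $p_1\circ j=\mathrm{id}$.

(e) \emph{Piecewise smooth forms.} Present $\alpha$ and $T$ on one complex as in \eqref{eq:pws}, and let $x\in\tau^\circ$. The $n$-cells $\sigma\supseteq\tau$ cover a neighborhood of $x$. For each of them, the restriction of $\alpha_\sigma(x')$ to vectors from $N_\tau$ tends to $\alpha_\tau(x)$ as $x'\to x$ in $\sigma$. Since $\alpha^\rho(x)$ is an average of such values, $\alpha^\rho|_\tau\to\alpha_\tau$ pointwise on $\tau^\circ$. The coefficients of $\alpha^\rho$ are locally bounded, uniformly in $\rho$. By dominated convergence, $\alpha^\rho\wedge T\to\alpha T$ along any sequence of shrinking mollifiers. So $\alpha\wedge T=\alpha T$ by \eqref{eq:one_sided}.
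\end{proof}

By uniqueness, our product is the one of \cite{Mih}, which completes the proof of Thm.~\ref{thm:intro}.

\subsection{Fan Displacement Rule}\label{ss:fan}

It remains to prove statement (4). We first read off from \eqref{eq:explicit} the displacement rule of Fulton--Sturmfels \cite{FS}, in its version for $\delta$-forms \cite[\S4.3]{Mih}. Let
$$S=\sum_\sigma\alpha_\sigma\wedge[\sigma,\mu_\sigma],\qquad T=\sum_\kappa\beta_\kappa\wedge[\kappa,\nu_\kappa]$$
be $\delta$-forms on $\R^n$. Let $C_{\sigma,\kappa}$ be the set of $w\in\R^n$ such that $\sigma$ meets $\kappa+\varepsilon w$ for all small $\varepsilon>0$. It is either empty or the tangent cone of $\sigma-\kappa$ at $0$. Call $v$ \emph{generic} if it lies on the boundary of no $C_{\sigma,\kappa}$. This holds outside a countable union of hyperplanes.

If $C_{\sigma,\kappa}$ contains a generic vector, then it has interior points, so $N_\sigma+N_\kappa=\R^n$. In that case, let $\mu_\sigma\cap\nu_\kappa$ be the weight on $N_\sigma\cap N_\kappa$ defined by
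\begin{equation}\label{eq:cap}
0\longrightarrow N_\sigma\cap N_\kappa\longrightarrow N_\sigma\oplus N_\kappa\xrightarrow{\ (a,b)\mapsto a-b\ }\R^n\longrightarrow0.
\end{equation}

\begin{prop}\label{prop:fan}
For every generic $v$,
\begin{equation}\label{eq:fan}
S\wedge T=\sum_{(\sigma,\kappa)\,:\ v\in C_{\sigma,\kappa}}\alpha_\sigma\wedge\beta_\kappa\wedge[\sigma\cap\kappa,\mu_\sigma\cap\nu_\kappa].
\end{equation}
\end{prop}

By our convention, terms with $\dim(\sigma\cap\kappa)<\dim(N_\sigma\cap N_\kappa)$ are zero.

\begin{proof}
Apply \eqref{eq:explicit} to $j$ and $S\times T$. The polyhedron $\sigma\times\kappa$ has preimage $\sigma\cap\kappa$, and it is transversal if and only if $N_\sigma+N_\kappa=\R^n$. The surjection in \eqref{eq:weight} is $(a,b,x)\mapsto(x-a,x-b)$. Shears of determinant one in source and target turn it into $(a,b,x)\mapsto(x,a-b)$. So the weights defined by \eqref{eq:weight} and \eqref{eq:cap} agree.

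Finally, $(w_1,w_2)\in C_{\sigma\times\kappa}$ if and only if $w_2-w_1\in C_{\sigma,\kappa}$. Only finitely many pairs contribute on a given test form. If $\chi$ is supported close enough to $(0,v)$, then for each of these pairs the integral of $\chi$ over $C_{\sigma\times\kappa}$ is $1$ if $v\in C_{\sigma,\kappa}$ and $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main} (4)]
(a) \emph{Gubler--K\"unnemann.} A rational polyhedron $\sigma$ is weighted by a generator of $\det\Lambda_\sigma$, where $\Lambda_\sigma=N_\sigma\cap\Z^n$. The surjection in \eqref{eq:cap} maps $\Lambda_\sigma\oplus\Lambda_\kappa$ onto $\Lambda_\sigma+\Lambda_\kappa$ with kernel $\Lambda_\sigma\cap\Lambda_\kappa$. So $\mu_\sigma\cap\nu_\kappa$ is the lattice weight multiplied by $[\Z^n:\Lambda_\sigma+\Lambda_\kappa]$. With this, \eqref{eq:fan} is the formula that defines the product in \cite[Rmk.~1.4 (ii)]{GK}.

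(b) \emph{Esterov.} In \cite[\S2]{Est}, a weight $\mu$ is recorded as the conormal form obtained by contracting $dx_1\wedge\cdots\wedge dx_n$ with $\mu$, its sign being fixed by a coorientation. The product is defined by generic displacement and the exterior product of these forms. In a basis of determinant one adapted to $N_\sigma$ and $N_\kappa$, one sees that this exterior product corresponds to $\mu_\sigma\cap\nu_\kappa$. So the definition is again \eqref{eq:fan}.

(c) \emph{Allermann--Rau.} That their product obeys the displacement rule is due to Rau \cite{Rau} and Katz \cite{Katz}. We check the agreement directly, as in \cite[Prop.~2.15]{JY}. By \cite[Def.~9.3]{AR}, their product is the image under $p_1$ of the iterated corner locus $\psi_1\cdots\psi_n\cdot(S\times T)$, where $\psi_i=\max\{0,u_i\}$ and $u_i=x_i-y_i$.

Let $H_i$ be the hyperplane $\{u_i=0\}$ with its lattice weight, and let $U=\sum m_\sigma[\sigma]$ be a tropical cycle on $\R^{2n}$, subdivided along $H_i$. The function $\psi_i$ is locally linear off $H_i$ and zero on $H_i$. So the corner locus $\psi_i\cdot U$ is by definition supported on the facets $\tau\subseteq H_i$, with multiplicities
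$$\sum_{\sigma\succ\tau,\ u_i(n_{\sigma,\tau})>0}m_\sigma\,u_i(n_{\sigma,\tau}).$$
In this sum, $u_i(n_{\sigma,\tau})=[\Z^{2n}:\Lambda_\sigma+\Lambda_{H_i}]$. Hence \eqref{eq:fan}, for a vector $v$ with $u_i(v)>0$, gives $\psi_i\cdot U=U\wedge H_i=H_i\wedge U$. It also gives $H_i\wedge L_{i-1}=L_i$, so that $H_1\wedge\cdots\wedge H_n=\Delta$. By associativity and \eqref{eq:diagonal_strong},
$$\psi_1\cdots\psi_n\cdot(S\times T)=\Delta\wedge(S\times T)=j_*(S\wedge T).$$
Since $p_1$ identifies the lattice of the diagonal with $\Z^n$, the image of this cycle is $S\wedge T$.
\end{proof}

\end{document}
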